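\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Strong completeness of stochastic differential equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the semimartingales $Z$ for which every equation $\mathrm dX=\sigma(X_-)\dd Z$, with $\sigma$ locally Lipschitz and of linear growth, has a global flow. In dimension at least two, the condition is that $Z$ has finite variation to the left of every time. In dimension one, it is that the jumps of $Z$ are summable to the left of every time. For every other driver there is a counterexample with a bounded smooth coefficient. For L\'evy drivers we also give an integral test on the growth of $\sigma$ and of its Lipschitz constants. The test is exact for every L\'evy process in dimension one, and for stable processes in every dimension. For instance, if $Z$ is $\alpha$-stable with $1<\alpha<2$ and $\beta\ge1$, then $\mathrm dX=\sin(|X_-|^\beta)\dd Z$ has a global flow if and only if $\beta\le\alpha/(\alpha-1)$.
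\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic differential equation with globally Lipschitz coefficients can be solved from all initial points at once. Its solutions have a version which exists for all time and is continuous in the initial point. This holds for an arbitrary semimartingale driver \cite{Mey81,Pro05}, and there is a detailed theory for L\'evy noise \cite{FK85,Kun04,BP23}. The property is called \emph{strong completeness}. It is needed to view the equation as a random dynamical system, to start it from anticipating initial data, or to use its solutions as characteristics.

If the coefficients are only locally Lipschitz and of linear growth, each solution is still almost surely global. However, the exceptional null set depends on the initial point. Elworthy \cite{Elw78} showed, with quadratic coefficients, that such null sets can prevent the existence of a global flow; see also \cite{Lea83}. Whether linear growth excludes this was a long-standing question. Li and Scheutzow \cite{LS11} answered it for Brownian motion by a planar counterexample with a bounded smooth coefficient. As they point out, there is no such example on the line. Sufficient conditions for Brownian equations, in terms of the growth of the derivatives of the coefficients, are given in \cite{Li94,FIZ07,LY25}. Recently Chemnitz, Engel and Scheutzow \cite{CES26} found a sharp integral test for a family of sheared Ornstein--Uhlenbeck equations.

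This paper concerns the equation
\begin{equation}\label{eq:sde}
 \mathrm dX_t=b(X_t)\dd t+\sigma(X_{t-})\dd Z_t,\qquad X_0=x\in\R^d,
\end{equation}
where $Z$ is an $\R^m$-valued semimartingale which may jump. Much less is known in this setting. Dong \cite{Don16} studies continuity in the initial point when the local Lipschitz constants grow at most logarithmically, and Li and Ying \cite{LY25} treat additive L\'evy noise. To our knowledge, the following two basic questions have remained open, even for stable processes. For which drivers does linear growth imply strong completeness? When it does not, how fast may the Lipschitz constants grow?

We answer the first question for all semimartingales. Consider the conditions
\begin{itemize}
\item[(J)] almost surely, for every $t>0$ there is $s<t$ with $\sum_{s<r<t}|\Delta Z_r|<\infty$;
\item[(V)] almost surely, for every $t>0$ there is $s<t$ such that $Z$ has finite variation on $[s,t]$.
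\end{itemize}
By Theorem~\ref{thm:classification}, linear growth implies strong completeness exactly under (J) when $d=1$, and exactly under (V) when $d\ge2$. If the relevant condition fails, there is a counterexample with $b=0$ and $\sigma$ bounded and smooth. In particular, in the presence of jumps the phenomenon of \cite{LS11} already occurs on the line.

For the second question, let $Z$ be a L\'evy process with Gaussian covariance $Q$ and L\'evy measure $\nu$. For $\lambda\ge1$ put
\begin{equation}\label{eq:v}
\begin{aligned}
 v_1(\lambda)&=1+\int_{1/\lambda\le|z|\le1}|z|\,\nu(\mathrm dz),\\
 v_d(\lambda)&=v_1(\lambda)+\lambda\Big(\tr Q+\int_{|z|<1/\lambda}|z|^2\,\nu(\mathrm dz)\Big),\qquad d\ge2.
\end{aligned}
\end{equation}
Suppose that on the ball of radius $r$ the coefficient $\sigma$ is bounded by $A(r)\lesssim1+r$ and is $L(r)$-Lipschitz. Under matching bounds on the drift, Theorem~\ref{thm:levy} gives strong completeness whenever
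\begin{equation}\label{eq:test}
 \int_1^\infty\frac{\mathrm dr}{A(r)\,v_d(L(r))}=\infty .
\end{equation}
By Theorem~\ref{thm:exact}, this test is exact, up to a constant factor in $L$, for every L\'evy process when $d=1$. It is exact in every dimension when $v_2\lesssim v_1$. For $\alpha$-stable noise with $1<\alpha<2$ it reads $\int^\infty A^{-1}L^{1-\alpha}\dd r=\infty$. Thus the derivative of a bounded coefficient may grow like $|x|^{1/(\alpha-1)}$, and no larger exponent is allowed in general.

One case of the second question is not settled here. If $d\ge2$ and $v_2$ is not comparable to $v_1$, for example if $Q\ne0$, we only prove that \eqref{eq:test} is sufficient.

\subsection{Strategy of the proofs}

A coefficient of size $A$ and Lipschitz constant $L$ can oscillate on cells of length $A/L$. A jump $z$ much larger than $1/L$ folds such a cell, and some point of the cell is thrown outwards by about $A|z|$, whatever the direction of $z$. The edge of the image of an interval therefore feels the absolute values of these jumps, and it can advance at speed $Av_1(L)$. On the line, the rest of the noise preserves order and does not add to this speed. In higher dimensions it lets points overtake each other, which accounts for the extra term in $v_d$.

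For the positive results we bound from below the time that the image of a ball needs to pass from one level to the next, and we show that these times are not summable. This scheme is used in \cite{LS11,LY25}, and with geometrically growing levels in \cite{Yin26}. On the line, the bound comes from a comparison lemma. In higher dimensions we rescale to unit cells and prove a version, for jump noise, of the linear dispersion bound for Brownian flows \cite{CSS00,Sch08}. The method of following a set through a family of small cells also appears in \cite{LMS22,CES26}. What matters for us is that the large jumps enter the bound only through their first moment.

The scalar counterexamples are pathwise. A solution which lands on a zero of $\sigma$ stays there, so the image of an interval never loses a zero that it has covered. A coefficient with many zeros therefore keeps the progress made at each jump.

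For drivers with a continuous martingale part we build a planar vector field with undulating orbits, along which neighbouring points move at different speeds. We follow one solution and switch to another whenever it is overtaken. The idea of switching is due to Cranston, Scheutzow and Steinsaltz \cite{CSS99}, and it is combined with shear in \cite{CES26}. Our overtaking estimate is pathwise, so no Markov property is needed.

\subsection{Notations}

We work on a filtered probability space satisfying the usual conditions, and L\'evy processes are L\'evy with respect to the filtration. We write $|\cdot|$ for Euclidean and operator norms, $B_r$ for the closed centred ball of radius $r$, and $\pi_r$ for the nearest point projection onto $B_r$. The continuous martingale part of $Z$ is $Z^c$ and its quadratic variation is $[Z]$. The variation of a process $J$ on $[0,t]$ is $|J|_t$. Constants $c,C$ may change from line to line, $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

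\section{Preliminaries}

\subsection{Flows}

We call $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times m}$ \emph{admissible} if they are locally Lipschitz and of at most linear growth. All coefficients in this paper are admissible. Equation \eqref{eq:sde} then has a unique global solution $X(x)$ for each $x$; see \cite[Chapter 8]{Met82}.

\begin{definition}
A \emph{flow} of \eqref{eq:sde} is a random field $\phi$ such that $\phi_\cdot(x)$ is indistinguishable from $X(x)$ for each $x$, and such that almost surely $x\mapsto\phi_\cdot(x)$ is continuous for uniform convergence on compact time intervals. The equation is \emph{strongly complete} if it has a flow.
\end{definition}

Equations with globally Lipschitz coefficients are strongly complete for every semimartingale driver \cite[Theorem V.37]{Pro05}. Any flow has the following two properties.
\begin{itemize}
\item[(F1)] Almost surely, $\phi_t(x)=\phi_{t-}(x)+\sigma(\phi_{t-}(x))\Delta Z_t$ for all $t$ and $x$.
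\item[(F2)] If $T$ is a stopping time and $u$ is $\mathcal F_T$-measurable, then $(\phi_t(u))_{t\ge T}$ solves \eqref{eq:sde} from time $T$ on.
\end{itemize}
The first holds for rational $x$ and extends by continuity. The second holds for countably valued $u$ and extends by dominated convergence for stochastic integrals.

Let $\phi^n$ be the flow of the equation with the Lipschitz coefficients $b\circ\pi_n$ and $\sigma\circ\pi_n$. For $R\in\mathbb N$ put
\[
 S_t(R)=\sup\{|X_s(x)|:\ s\le t,\ x\in B_R\cap\mathbb Q^d\}.
\]

\begin{lemma}\label{lem:criterion}
Almost surely, for all $t,R,n$ with $S_t(R)<n$, we have $\sup_{s\le t,\,x\in B_R}|\phi^n_s(x)|<n$, and $S_{t'}(R)<n$ for some $t'>t$. The equation is strongly complete if and only if $S_t(R)<\infty$ almost surely for all $t$ and $R$.
\end{lemma}
\begin{proof}
By uniqueness, $X(x)$ and $\phi^n(x)$ almost surely agree up to and including the first time at which either has norm at least $n$. Applying this to all rational $x$ gives the bound on $\phi^n$. The paths $\phi^n(x)$, $x\in B_R$, form a compact set for the uniform norm on $[0,t+1]$. They are therefore right-continuous at $t$ uniformly in $x$, which gives $t'$.

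If all $S_t(R)$ are finite, then on each compact set of pairs $(t,x)$ the sequence $\phi^n$ is eventually constant, and its limit is a flow. The converse is immediate.
\end{proof}

\subsection{Variation to the left of a time}

For rational $q\ge0$ and $n\in\mathbb N$ define
\[
 \zeta_{q,n}=\inf\Big\{t>q:\sum_{q<r\le t}|\Delta Z_r|>n\Big\},\qquad
 Z^{q,n}=\int_0^\cdot\1_{(q,\zeta_{q,n}]}\dd Z .
\]

\begin{lemma}\label{lem:left}
The process $Z^{q,n}-(Z^{q,n})^c$ has finite variation on compact intervals. Under \textup{(J)}, almost surely every $t>0$ lies in some interval $(q,\zeta_{q,n}]$. Condition \textup{(V)} holds if and only if \textup{(J)} holds and $Z^c=0$.
\end{lemma}
\begin{proof}
The jumps of $Z^{q,n}$ before $\zeta_{q,n}$ have total size at most $n$, and there is at most one further jump. Subtracting all the jumps leaves a continuous semimartingale with martingale part $(Z^{q,n})^c$. This proves the first claim. The second follows from the definition of (J).

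Hence, under (J), the process $Z-Z^c$ has finite variation to the left of every time. On the other hand, a real continuous local martingale has infinite variation on every left neighbourhood of the first time at which its bracket reaches a given positive level. As (V) implies (J), the last claim follows.
\end{proof}

For a L\'evy process, (J) means $\int_{|z|\le1}|z|\,\nu(\mathrm dz)<\infty$, and (V) means that in addition $Q=0$. In general (V) is weaker than finite variation. An example is the martingale $Z_t=\sum_n\varepsilon_nn^{-1}\1_{\{t\ge1/n\}}$, where the $\varepsilon_n$ are independent symmetric signs.

\subsection{L\'evy processes}

The functions in \eqref{eq:v} are non-decreasing. Since
\[
 v_2(\lambda)=1+\lambda\tr Q+\int_{|z|\le1}\min(|z|,\lambda|z|^2)\,\nu(\mathrm dz),
\]
we also have $v_2(K\lambda)\le Kv_2(\lambda)$ for $K\ge1$.

Suppose that the jumps of $Z$ have norm at most $1$, and put $\mu=\E Z_1$. Given $L\ge1$, let $J$ be the sum of the jumps of norm at least $1/L$, and let $Y=Z-J$. Then $Y$ and $J$ are independent L\'evy processes, $L|\Delta Y|<1$, and
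\begin{equation}\label{eq:split}
 \E|J|_1\le v_1(L),\qquad|\E Y_1|\le(1+|\mu|)v_1(L),\qquad
 \E|Y_1-\E Y_1|^2\le\frac{v_2(L)}L\le v_2(1).
\end{equation}

\section{A priori estimates for the image of a ball}

\subsection{Comparison on the line}

\begin{lemma}\label{lem:comparison}
Let $d=1$ and $Z=Y+J$, where $Y$ is a semimartingale and $J$ is adapted, c\`adl\`ag and of finite variation. Assume that $Y$ is continuous, or that $\sigma$ is $L$-Lipschitz and $L|\Delta Y|<1$. Let $g:\R^2\to\R_+$ be Lipschitz, with $|\sigma(x)|\le g(u^-,u^+)$ whenever $u^-\le x\le u^+$. Let $U=(U^-,U^+)$ solve
\[
 \mathrm dU_t^\pm=b(U_t^\pm)\dd t+\sigma(U_{t-}^\pm)\dd Y_t\pm g(U_{t-})\dd|J|_t .
\]
If $X$ solves \eqref{eq:sde} and $U_0^-<X_0<U_0^+$, then almost surely $U_t^-<X_t<U_t^+$ for all $t$.
\end{lemma}
\begin{proof}
The system for $U$ has admissible coefficients, so $U$ is global. Let $T$ be the infimum of the times at which one of the two inequalities fails. The difference $D=U^+-X$ satisfies $\mathrm dD=D_-\dd\Theta+\mathrm dK$, where
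\[
 \mathrm d\Theta=\beta\dd t+\vartheta\dd Y,\qquad \mathrm dK=g(U_-)\dd|J|-\sigma(X_-)\dd J .
\]
Here $\beta$ and $\vartheta$ are the difference quotients of $b$ and $\sigma$ between $X_-$ and $U^+_-$, set to zero when these points coincide. They are predictable and locally bounded.

We have $\Delta\Theta>-1$, so the stochastic exponential $\mathcal E$ of $\Theta$ is positive and locally bounded away from zero. On $(0,T]$ we have $U^-_-\le X_-\le U^+_-$, so $K$ is non-decreasing there. Therefore
\[
 D_t=\mathcal E_t\Big(D_0+\int_0^t\mathcal E_s^{-1}\dd K_s\Big)>0\qquad\text{for finite }t\le T.
\]
The same holds for $X-U^-$. If $T$ were finite, both strict inequalities would persist beyond $T$ by right-continuity. Hence $T=\infty$.
\end{proof}

\subsection{Linear dispersion}

\begin{lemma}\label{lem:dispersion}
Let $b$ and $\sigma$ be bounded by $1$ and $1$-Lipschitz. Let $Z=Y+J$, where $Y$ and $J$ are independent L\'evy processes. Assume that
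\[
 |\Delta Y|\le1,\qquad|\E Y_1|\le\mu_0,\qquad\E|Y_1-\E Y_1|^2\le1,
\]
and that $J$ is compound Poisson, with jumps of norm at least $1$ and $\E|J|_1\le1$. Then there is $C=C(d,m,\mu_0)$ such that for all $\rho,t\ge0$,
\[
 \E\sup_{|x|\le\rho}\sup_{s\le t}|\phi_s(x)-x|\le C\big(t+\log(2+\rho)\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: one cell, without large jumps.} Let $\psi$ be the flow driven by $Y$ alone. For each $p\ge2$,
\[
 \E\sup_{s\le1}|\psi_s(x)-\psi_s(y)|^p\le C_p|x-y|^p,\qquad
 \E\exp\Big(p\sup_{s\le1}|\psi_s(x)-x|\Big)\le C_p .
\]
The first bound is the usual consequence of Kunita's moment inequality \cite{Kun04} and Gronwall's lemma. Its constant is uniform because the $p$-th moment of the L\'evy measure of $Y$ is at most $1$. For the second, let $N$ be plus or minus a coordinate of the martingale part of $\psi(x)$. Then $|\Delta N|\le1$ and $\langle N\rangle_1\le1$. For every $\lambda>0$ the process $\exp(\lambda N-(e^\lambda-1-\lambda)\langle N\rangle)$ is a supermartingale, so $\P(\sup_{s\le1}N_s\ge u)\le\exp(e^\lambda-\lambda u)$. The drift of $\psi(x)$ is bounded, and the second bound follows.

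Put $F(x)=\exp(2\sup_{s\le1}|\psi_s(x)-x|)$. Then
\[
 |F(x)-F(y)|\le2\big(F(x)+F(y)\big)\Big(|x-y|+\sup_{s\le1}|\psi_s(x)-\psi_s(y)|\Big).
\]
By the Cauchy--Schwarz inequality, $\|F(x)-F(y)\|_{L^p}\le C_p|x-y|$. Kolmogorov's continuity theorem with $p>d$ now gives
\begin{equation}\label{eq:cell}
 \E\sup_{x\in\mathcal Q}F(x)\le C\qquad\text{for every unit cube }\mathcal Q.
\end{equation}

\emph{Step 2: chains of cells.} We may assume that $t=n$ is a positive integer. Condition on $J$. Let $0=t_0<\dots<t_N=n$ list the integers and the jump times of $J$ in $[0,n]$, and put $j_i=|\Delta J_{t_i}|$. On $(t_i,t_{i+1}]$ the solutions follow the flow driven by the increments of $Y$, and then move by at most $j_{i+1}$ at time $t_{i+1}$. Given $J$, these pieces are independent.

For a unit lattice cube $\mathcal Q$, let $D_i(\mathcal Q)$ be the largest displacement during $[t_i,n]$ of a solution started in $\mathcal Q$ at time $t_i$. Let $\xi$ be the corresponding displacement during $[t_i,t_{i+1}]$ for the flow driven by $Y$. Then
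\[
 e^{D_i(\mathcal Q)}\le e^{\xi+j_{i+1}}\sum_{\mathcal Q'}e^{D_{i+1}(\mathcal Q')},
\]
where the sum is over the lattice cubes within distance $\xi+j_{i+1}$ of $\mathcal Q$. There are at most $(2\xi+2j_{i+1}+3)^d\le Ce^{\xi+j_{i+1}}$ of them. Given $J$, the variable $\xi$ is independent of $D_{i+1}$. By \eqref{eq:cell},
\[
 \sup_{\mathcal Q}\E\big[e^{D_i(\mathcal Q)}\mid J\big]\le Ce^{2j_{i+1}}\sup_{\mathcal Q}\E\big[e^{D_{i+1}(\mathcal Q)}\mid J\big].
\]
As $D_N=0$, we obtain $\E[e^{D_0(\mathcal Q)}\mid J]\le C^Ne^{2|J|_n}$. Cover $B_\rho$ by at most $C(2+\rho)^d$ lattice cubes. Jensen's inequality gives
\[
 \E\Big[\sup_{|x|\le\rho}\sup_{s\le n}|\phi_s(x)-x|\Bigm|J\Big]\le C\log(2+\rho)+CN+2|J|_n .
\]
Finally, $\E|J|_n\le n$ and $\E N\le2n$.
\end{proof}

\subsection{The time needed to double the radius}

\begin{proposition}\label{prop:crossing}
Let $Z$ be a L\'evy process with jumps of norm at most $1$, and let $C_0\ge1$. There is $c>0$, depending only on $d$, $C_0$ and the law of $Z$, with the following property. Let $L\ge1$, $0<A\le C_0R$ and $v=v_d(L)$. Suppose that $\sigma$ is bounded by $A$ and $L$-Lipschitz. Suppose that $b$ is bounded by $Av$ and Lipschitz, with constant at most $Lv$ if $d\ge2$. Then
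\[
 \P\Big(\sup_{|x|\le R}\ \sup_{t\le cR/(Av)}|\phi_t(x)|<2R\Big)\ge\frac12 .
\]
\end{proposition}
\begin{proof}
Decompose $Z=Y+J$ as in \eqref{eq:split}.

If $d=1$, apply Lemma~\ref{lem:comparison} with $g=A$ and $U_0^\pm=\pm\frac32R$. For $t=cR/(Av)$, Doob's inequality and \eqref{eq:split} give
\[
 \E\sup_{s\le t}|U_s^\pm-U_0^\pm|\le(3+|\mu|)Avt+2A\sqrt{v_2(1)t}
 \le\Big((3+|\mu|)c+2\sqrt{v_2(1)C_0c}\Big)R .
\]
For small $c$ this is at most $R/8$, and Markov's inequality gives the claim.

Let $d\ge2$. Replacing $L$ by $KL$ preserves the hypotheses and multiplies $v$ by at most $K$. We may therefore assume that $\rho=RL/A$ exceeds any fixed constant. The process $\frac LAX_{t/(Lv)}$ solves the equation with coefficients and driver
\[
 \tilde b(x)=\frac{b(Ax/L)}{Av},\qquad\tilde\sigma(x)=\frac{\sigma(Ax/L)}A,\qquad\tilde Z_t=LZ_{t/(Lv)} .
\]
By \eqref{eq:split}, these satisfy the hypotheses of Lemma~\ref{lem:dispersion} with $\mu_0=1+|\mu|$. In the new units, the radius $R$ becomes $\rho$ and the time $cR/(Av)$ becomes $c\rho$. For $c$ small and $\rho$ large we have $C(c\rho+\log(2+\rho))\le\rho/2$. We conclude again by Markov's inequality.
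\end{proof}

\section{Strong completeness}

\subsection{L\'evy drivers}

\begin{assumption}\label{as:AL}
The functions $A,L:\R_+\to[1,\infty)$ are non-decreasing, and $A(r)\lesssim1+r$.
\end{assumption}

We say that $\sigma$ is \emph{of class $(A,L)$} if, for every $r$, its restriction to $B_r$ is bounded by $A(r)$ and is $L(r)$-Lipschitz.

\begin{theorem}\label{thm:levy}
Let $Z$ be a L\'evy process, let $A,L$ satisfy Assumption~\ref{as:AL}, and let $\sigma$ be of class $(A,L)$. Let $b$ be admissible and bounded by $A(r)v_d(L(r))$ on each $B_r$. If $d\ge2$, assume also that $b$ is $L(r)v_d(L(r))$-Lipschitz on each $B_r$. If \eqref{eq:test} holds, then \eqref{eq:sde} is strongly complete.
\end{theorem}
\begin{proof}
Assume first that the jumps of $Z$ have norm at most $1$. Choose $C_0\ge1$ with $A(2R)\le C_0R$ for $R\ge1$, and take $c$ from Proposition~\ref{prop:crossing}. Fix $R_0\in\mathbb N$ and put
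\[
 R_k=(2+C_0)^kR_0,\qquad t_k=\frac{cR_k}{A(2R_k)\,v_d(L(2R_k))} .
\]
The integrand in \eqref{eq:test} is non-increasing, so its integral over $[2R_k,2R_{k+1}]$ is at most $Ct_k$. Hence $\sum_kt_k=\infty$.

Define stopping times as follows. Put $T_0=0$. Given $T_k$, let $\psi^k$ be the flow with coefficients $b\circ\pi_{2R_k}$, $\sigma\circ\pi_{2R_k}$ and driver $Z_{T_k+\cdot}-Z_{T_k}$, and set
\[
 T_{k+1}-T_k=t_k\wedge\inf\Big\{t:\sup_{|x|\le R_k}|\psi^k_t(x)|\ge2R_k\Big\}.
\]
Up to and including this time, the paths of $\psi^k$ started in $B_{R_k}$ solve the untruncated equation. Allowing for a last jump, their norm is at most $2R_k+A(2R_k)\le R_{k+1}$. By (F2), uniqueness and induction, $S_{T_k}(R_0)\le R_k$ for all $k$.

By the strong Markov property the increments $T_{k+1}-T_k$ are independent. By Proposition~\ref{prop:crossing}, the $k$-th increment equals $t_k$ with probability at least $\frac12$. Therefore
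\[
 \E\exp\big(-\lim_kT_k\big)\le\prod_k\frac{1+e^{-t_k}}2=0 .
\]
So $T_k\to\infty$ almost surely, and Lemma~\ref{lem:criterion} applies.

In general, $Z$ has finitely many jumps of norm greater than $1$ on each compact interval. Between them, the solutions follow the flow just constructed, restarted at a stopping time. At such a jump they undergo the map $x\mapsto x+\sigma(x)\Delta Z$, which sends bounded sets to bounded sets. Thus $S_t(R)$ is again finite.
\end{proof}

\subsection{Semimartingale drivers}

\begin{theorem}\label{thm:semi}
Suppose that $Z$ satisfies \textup{(V)}, or that $d=1$ and $Z$ satisfies \textup{(J)}. Then \eqref{eq:sde} is strongly complete for all admissible coefficients.
\end{theorem}
\begin{proof}
Fix $R,n,k\in\mathbb N$ and a rational $q\ge0$. We claim that, almost surely on the event $\{S_q(R)<k\}\in\mathcal F_q$,
\begin{equation}\label{eq:extend}
 S_{t\wedge\zeta_{q,n}}(R)<\infty\qquad\text{for all }t.
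\end{equation}
On this event the relevant solutions have norm less than $k$ at time $q$. Until $\zeta_{q,n}$ they solve the equation driven by $Z^{q,n}$. Under (V) this driver has finite variation, by Lemma~\ref{lem:left}, and the pathwise Gronwall lemma gives \eqref{eq:extend}. If $d=1$, apply Lemma~\ref{lem:comparison} from time $q$, with $Y=(Z^{q,n})^c$, $J=Z^{q,n}-Y$, $U_q^\pm=\pm k$ and $g(u^-,u^+)=C(1+|u^-|+|u^+|)$. All the solutions lie between the same two c\`adl\`ag processes, which again gives \eqref{eq:extend}.

Let $\xi=\sup\{t:S_t(R)<\infty\}$. By Lemma~\ref{lem:criterion}, $\xi>0$, and $S_\xi(R)=\infty$ if $\xi$ is finite. But by Lemma~\ref{lem:left} a finite $\xi$ lies in some $(q,\zeta_{q,n}]$. Then $S_q(R)<\infty$, and \eqref{eq:extend} gives $S_\xi(R)<\infty$. Hence $\xi=\infty$ almost surely.
\end{proof}

\section{Sharpness of Theorems~\ref{thm:levy} and~\ref{thm:semi}}

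From now on $b=0$. A counterexample in dimension $d$ gives one in every higher dimension, by keeping the additional coordinates constant.

\subsection{Scalar equations}

\begin{lemma}\label{lem:ratchet}
Let $d=1$, and let $0=x_0<x_1<\cdots$ be zeros of $\sigma$ tending to infinity. Suppose that for each $k\ge k_0$ there are $a_k>0$ and $\lambda_k\ge1$ such that every $x_j\in(2^k,2^{k+1}]$ satisfies
\begin{equation}\label{eq:cells}
 \max_{x\in[x_{j-1},x_j]}\sigma(x)z\ge a_k|z|\quad\text{for all }z\in\R^m,
 \qquad|x_{j\pm1}-x_j|\le\frac{a_k}{4\lambda_k}.
\end{equation}
Let $R\in\mathbb N$ be such that $(2^{k_0},R]$ contains some $x_j$. Then almost surely the following holds. If $0\le\theta_{k_0}\le\theta_{k_0+1}\le\dots\le\theta<\infty$ are any times with
\begin{equation}\label{eq:enough}
 \sum_{\theta_k<t\le\theta_{k+1}}|\Delta Z_t|\,\1_{\{|\Delta Z_t|\ge1/\lambda_k\}}\ge\frac{2^{k+1}}{a_k}\qquad\text{for all }k\ge k_0,
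\end{equation}
then $S_\theta(R)=\infty$.
\end{lemma}
\begin{proof}
We first show that almost surely, for all $n$ and all $x_j<n$, the following is true. If $s$ is zero or a jump time of $Z$, and $x_j\in\phi^n_s([0,R])$, then some $u\in[0,R]$ satisfies $\phi^n_t(u)=x_j$ for all $t\ge s$. These times $s$ are exhausted by countably many stopping times. At each of them, take for $u$ the smallest preimage of $x_j$ in $[0,R]$, which is $\mathcal F_s$-measurable. The claim follows from (F2) and uniqueness, since $\sigma(x_j)=0$.

Now suppose that \eqref{eq:enough} holds and $S_\theta(R)<n$. By Lemma~\ref{lem:criterion}, $I_t=\phi^n_t([0,R])$ is contained in $(-n,n)$ for $t\le\theta$. It is an interval containing $0$. Let $g_t$ be the largest $x_j$ which belongs to $I_s$ for some $s\le t$ that is zero or a jump time. Then $g$ is non-decreasing, takes finitely many values on $[0,\theta]$, and $g_0>2^{k_0}$. By the first paragraph and connectedness,
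\[
 [0,g_{t-}]\subset\phi^n_{t-}([0,R]).
\]

Let $t\le\theta$ be such that $g_{t-}=x_j\in(2^k,2^{k+1}]$ and $|\Delta Z_t|\ge1/\lambda_k$. By (F1) and \eqref{eq:cells},
\[
 \max I_t\ge x_{j-1}+a_k|\Delta Z_t|\ge g_{t-}+\tfrac34a_k|\Delta Z_t| .
\]
The successor of $g_t$ in the sequence $(x_i)$ is larger than $\max I_t$. Using the bound on the gaps once more, we see that
\[
 g_t>2^{k+1}\qquad\text{or}\qquad g_t\ge g_{t-}+\tfrac12a_k|\Delta Z_t| .
\]
By \eqref{eq:enough}, $g_{\theta_k}>2^k$ therefore implies $g_{\theta_{k+1}}>2^{k+1}$. Hence $g$ is unbounded on $[0,\theta]$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:ratchet}
In Lemma~\ref{lem:ratchet}, suppose that $Z$ is a L\'evy process, that $a_k\lesssim2^k$, and that
\[
 \sum_k\frac{2^k}{a_kv_1(\lambda_k)}<\infty .
\]
Then $\P(S_t(R)=\infty)\to1$ as $R\to\infty$, for every $t>0$.
\end{corollary}
\begin{proof}
The hypotheses force $v_1(\lambda_k)\to\infty$. We may increase $k_0$, and so assume that $v_1(\lambda_k)\ge2$. Put $\theta_{k_0}=0$. Let $\theta_{k+1}$ be the first time at which the jumps after $\theta_k$ with norm in $[1/\lambda_k,1]$ have total size at least $2^{k+1}/a_k$. The overshoot is at most $1$, so Wald's identity gives
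\[
 \E(\theta_{k+1}-\theta_k)\le\frac{2^{k+1}/a_k+1}{v_1(\lambda_k)-1}\lesssim\frac{2^k}{a_kv_1(\lambda_k)} .
\]
Thus $\E\lim_k\theta_k\to0$ as $k_0\to\infty$. Apply Lemma~\ref{lem:ratchet} and Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:build}
Let $(A_k)_{k\ge0}$ and $(\lambda_k)_{k\ge0}$ be non-decreasing sequences in $[1,\infty)$, with $A_{k+1}\le4A_k$ and $A_k\lesssim2^k$. There is a smooth $\sigma:\R\to\R^{1\times m}$ which vanishes on $(-\infty,1]$, satisfies $|\sigma|\le A_k$ and $|\sigma'|\lesssim\lambda_k$ on $[2^k,2^{k+1}]$, and satisfies \eqref{eq:cells} for all $k\ge0$ with $a_k=A_k/\sqrt m$.
\end{lemma}
\begin{proof}
Fix a smooth $1$-periodic function $f:\R\to\R^{1\times m}$ with $|f|\le1$, which vanishes near the integers and takes each of the values $\pm e_1^{\mathsf T},\dots,\pm e_m^{\mathsf T}$. Then $\max_xf(x)z\ge|z|/\sqrt m$. Let $\ell_k$ be the largest integer power of $2$ not exceeding $\min(2^k,a_k/(16\lambda_k))$. Then $\ell_{k+1}\le4\ell_k$ and $A_k/\ell_k\lesssim\lambda_k$.

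Put $\sigma(x)=A_kf(x/\ell_k)$ on $[2^k,2^{k+1}]$. Let $(x_j)$ consist of $0$ and the points of the sets $\ell_k\mathbb Z\cap[2^k,2^{k+1}]$. The two gaps next to a point $x_j\in(2^k,2^{k+1}]$ are at most $4\ell_k$, and $[x_{j-1},x_j]$ is a full period. This gives \eqref{eq:cells}.
\end{proof}

\begin{proposition}\label{prop:levy-sharp}
Let $Z$ be a L\'evy process, let $A,L$ satisfy Assumption~\ref{as:AL}, and suppose that
\[
 \int_1^\infty\frac{\mathrm dr}{A(r)v_1(L(r))}<\infty .
\]
Then there are $C\ge1$ and a smooth $\sigma:\R\to\R^{1\times m}$ of class $(A,CL)$ such that $\P(S_t(R)=\infty)\to1$ as $R\to\infty$, for every $t>0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:build} with $\lambda_k=L(2^k)$ and $A_k=\min_{0\le j\le k}4^{k-j}A(2^j)$. Its hypotheses hold because $A_k\le A(2^k)$ and $A_{k+1}=\min(4A_k,A(2^{k+1}))$. Moreover,
\[
 \sum_k\frac{2^k}{A_kv_1(\lambda_k)}\le\sum_j\sum_{k\ge j}\frac{2^k4^{j-k}}{A(2^j)v_1(\lambda_j)}
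 =2\sum_j\frac{2^j}{A(2^j)v_1(L(2^j))}<\infty .
\]
Corollary~\ref{cor:ratchet} gives the result.
\end{proof}

\begin{proposition}\label{prop:notJ}
If a semimartingale $Z$ does not satisfy \textup{(J)}, there is a bounded smooth $\sigma:\R\to\R^{1\times m}$ for which \eqref{eq:sde} is not strongly complete.
\end{proposition}
\begin{proof}
Consider the measurable set of pairs $(\omega,t)$ such that $t>0$ and $\sum_{s<r<t}|\Delta Z_r|=\infty$ for all $s<t$. By the measurable projection and section theorems \cite[III.44--45]{DM78}, its projection $E$ is an event, and on $E$ one can choose such a time $\theta$ measurably. By assumption $\P(E)>0$.

On $E$ put $\theta_0=0$. Given $\theta_k<\theta$, there are a rational $\theta_{k+1}\in(\theta_k,\theta)$ and an integer $N_k$ such that the jumps in $(\theta_k,\theta_{k+1}]$ of norm at least $1/N_k$ have total size at least $2^{k+1}\sqrt m$. We take the first such pair in a fixed enumeration. Choose deterministic $1\le\lambda_0\le\lambda_1\le\cdots$ with
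\[
 \P(E\cap\{N_k>\lambda_k\})\le2^{-k-2}\P(E),
\]
and take $\sigma$ from Lemma~\ref{lem:build} with $A_k=1$. Then \eqref{eq:enough} holds with probability at least $\P(E)/2$. Lemma~\ref{lem:ratchet} does not require the $\theta_k$ to be stopping times, so $S_\theta(2)=\infty$ with positive probability.
\end{proof}

\subsection{A planar equation}

It remains to treat drivers with a continuous martingale part. In this subsection $d=2$ and $m=1$. A single vector field will serve for all such drivers.

Fix $\chi\in C_c^\infty((-1,1);[0,1])$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. Put
\[
 w(c,y)=\sum_{k\ge k_1}\chi(c-k)\,2^{-k}\sin(2^ky),\qquad\Gamma(c,y)=(c+w(c,y),\,y),
\]
where $k_1\ge1$ is so large that $|\partial_cw|\le\frac12$. We also have $|w|\le1$, $|\partial_yw|\le1$ and $|D^2w|\lesssim1+2^c$. So $\Gamma$ is a diffeomorphism of the plane fixing the origin. The first component $\mathsf c$ of its inverse satisfies $|D\mathsf c|\le3$ and $|D^2\mathsf c|\lesssim1+2^{\mathsf c}$.

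Let $h:\R\to[0,4]$ be smooth, with $h(c)=0$ for $c\le0$ and $h(c)=3+\sin(2^c)$ for $c\ge1$. Define
\begin{equation}\label{eq:planar}
 \sigma(\Gamma(c,y))=h(c)\,\big(\partial_yw(c,y),\,1\big).
\end{equation}
This field is bounded and smooth, $\sigma(0)=0$, $|\sigma^1|\le4$, and $D\mathsf c\,\sigma=0$. Its integral curves are $z\mapsto\Gamma(c,y+h(c)z)$. We denote their first coordinate by
\[
 F(c,y,z)=c+w(c,y+h(c)z).
\]

Given $K>0$ and $\eta\in(0,1]$, we call an interval $[s,t]$ an \emph{$n$-run} if
\[
 Z_t-Z_s\ge K2^{-n},\qquad\sup_{r\in[s,t]}|Z_r-Z_s|\le2K2^{-n},\qquad[Z]_t-[Z]_s\le\eta4^{-n}.
\]
If the equation has a flow, we write $\phi_t(u)$ for the solution started at $(u,0)$, and $\phi^1_t(u)$ for its first coordinate. The next lemma says that during an $n$-run every such solution near level $n$ is overtaken.

\begin{lemma}\label{lem:overtake}
Suppose that the equation with coefficient \eqref{eq:planar} has a flow. For each $\Lambda\ge1$ there are deterministic $K,\eta,\delta,n_0>0$ such that almost surely the following holds. If $n\ge n_0$, $[s,t]$ is an $n$-run, $u\ge0$ and $|\phi^1_s(u)-n|\le\Lambda$, then there are $u'\in[0,u]$ and $r\in[s,t]$ with
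\[
 \phi^1_r(u')\ge\phi^1_r(u)+\delta2^{-n}.
\]
\end{lemma}
\begin{proof}
Here the constants $C$ and $n_0$ depend only on $\Lambda$.

\emph{Step 1: during a run, solutions follow the integral curves.} Let $u$ be rational and $(c_r,y_r)=\Gamma^{-1}(\phi_r(u))$. Since $D\mathsf c\,\sigma=0$, It\^o's formula for $c_r$ contains only second order terms. So $c_r$ has finite variation, and by Taylor's formula
\[
 |\mathrm dc_r|\le C(1+2^{c_{r-}})\dd[Z]_r
\]
on any interval where $|\Delta Z|\le1$. Let $[s,t]$ be an $n$-run and $|c_s-n|<\Lambda+3$. Up to and including the first time $r\in[s,t]$ with $|c_r-c_s|\ge1$, the variation of $c$ is at most $C\eta2^{-n}$. This is less than $1$ for $n\ge n_0$, so the bound holds on all of $[s,t]$. As $|h'(c)|\le2^c$ for $c\ge1$, the variation of $h(c_r)$ on $[s,t]$ is at most $C\eta$.

Since $\mathrm dy_r=h(c_{r-})\dd Z_r$, integration by parts gives
\[
 y_r-y_s=h(c_r)(Z_r-Z_s)-\int_{(s,r]}(Z_q-Z_s)\dd h(c_q).
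\]
Hence $|y_r-y_s-h(c_s)(Z_r-Z_s)|\le C\eta K2^{-n}$. As $w$ is Lipschitz,
\begin{equation}\label{eq:follow}
 |\phi^1_r(u)-F(c_s,y_s,Z_r-Z_s)|\le C\eta(1+K)2^{-n},\qquad r\in[s,t].
\end{equation}
Outside one null set, these identities hold for all rational $u$ and all times. By continuity, \eqref{eq:follow} holds for all runs and all real $u$ with $|c_s-n|<\Lambda+3$.

\emph{Step 2: the choice of $u'$.} Let $u$ be as in the statement. Put $(c,y)=\Gamma^{-1}(\phi_s(u))$, $k=\lfloor c\rfloor$ and $\ell=2^{-k}$. Then $|c-n|\le\Lambda+1$, so
\begin{equation}\label{eq:scale}
 2^{-\Lambda-1}\le2^n\ell\le2^{\Lambda+2}.
\end{equation}
For $n\ge n_0$ we have $w(c,\ell\xi)=\ell g(\xi)$, where
\[
 g(\xi)=\vartheta\sin\xi+\tfrac12(1-\vartheta)\sin2\xi,\qquad\vartheta=\chi(c-k)\in[0,1].
\]
The function $g$ is $1$-Lipschitz. For either sign, $g(\cdot\pm1)-g$ has mean zero and does not vanish identically. By compactness in $\vartheta$, there is an absolute constant $\gamma\in(0,1]$ with
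\begin{equation}\label{eq:gamma}
 \max_\xi\big(g(\xi\pm1)-g(\xi)\big)\ge\gamma .
\end{equation}
The map $c'\mapsto2^{c'}$ sends each of $[c-\gamma\ell/6,c]$ and $[c,c+\gamma\ell/6]$ onto an interval whose length is bounded below by an absolute constant. Hence there is an absolute constant $\kappa\in(0,\gamma/(4\pi)]$ such that $|h(\cdot)-h(c)|$ exceeds $\kappa$ somewhere on each of these two intervals.

As $u'$ decreases from $u$ to $0$, the point $(c',y')=\Gamma^{-1}(\phi_s(u'))$ moves continuously from $(c,y)$ to the origin. Stop at the first $u'$ for which
\[
 |y'-y|=\ell\qquad\text{or}\qquad|h(c')-h(c)|=\kappa .
\]
By the choice of $\kappa$, such a $u'$ exists and $|c'-c|\le\gamma\ell/6$.

\emph{Step 3: overtaking.} For $\tau\ge0$ put
\[
 \xi(\tau)=y/\ell+h(c)\tau,\qquad\varphi(\tau)=(y'-y)/\ell+(h(c')-h(c))\tau .
\]
There is $\tau_0\in[0,2/\kappa]$ with $|\varphi(\tau_0)|=1$. On $[\tau_0,\tau_0+\pi]$ the phase $\xi$ covers a full period, since $h(c)\ge2$, while $\varphi$ changes by at most $\pi\kappa\le\gamma/4$. By \eqref{eq:gamma}, some $\tau\in[0,2/\kappa+\pi]$ satisfies $g(\xi(\tau)+\varphi(\tau))-g(\xi(\tau))\ge\frac34\gamma$. Since $|\partial_cw|\le\frac12$,
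\begin{equation}\label{eq:gain}
 F(c',y',\ell\tau)-F(c,y,\ell\tau)\ge\tfrac34\gamma\ell-\tfrac32|c'-c|\ge\tfrac12\gamma\ell .
\end{equation}

Take $K=2^{\Lambda+2}(2/\kappa+\pi)$ and $\delta=2^{-\Lambda-3}\gamma$. By \eqref{eq:scale}, $\ell\tau\le K2^{-n}$ and $\frac12\gamma\ell\ge2\delta2^{-n}$. The jumps of $Z$ during the run are at most $\sqrt\eta\,2^{-n}$ in size, so there is $r\in[s,t]$ with $|Z_r-Z_s-\ell\tau|\le\sqrt\eta\,2^{-n}$. The function $F$ is $4$-Lipschitz in $z$. Applying \eqref{eq:follow} to $u$ and $u'$ and using \eqref{eq:gain}, we get
\[
 \phi^1_r(u')-\phi^1_r(u)\ge\big(2\delta-C\eta(1+K)-8\sqrt\eta\,\big)2^{-n}.
\]
It remains to take $\eta$ small.
\end{proof}

\begin{lemma}\label{lem:runs}
Assume \textup{(J)} and fix $a,t_0>0$. Let $E=\{\langle Z^c\rangle_{t_0}\ge a\}$, and let $\theta_n$ be the first time at which $\langle Z^c\rangle$ reaches $a(1-1/n)$. For any $K$, $\eta$ and $\delta>0$, almost surely on $E$, the interval $[\theta_n,\theta_{n+1}]$ contains at least $2^n/\delta$ non-overlapping $n$-runs for all large $n$.
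\end{lemma}
\begin{proof}
By the Dambis--Dubins--Schwarz theorem, $Z^c=W_{\langle Z^c\rangle}$ for a Brownian motion $W$, possibly on an extension of the probability space. Divide $[a(1-\frac1n),a(1-\frac1{n+1})]$ into intervals of length $\frac12\eta4^{-n}$, discarding the remainder. Call such an interval $[p,q]$ favourable if
\[
 W_q-W_p\ge\tfrac54K2^{-n}\qquad\text{and}\qquad\sup_{r\in[p,q]}|W_r-W_p|\le\tfrac32K2^{-n}.
\]
These events are independent. By scaling, they have the same positive probability, which does not depend on $n$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely there are at least $c\,4^nn^{-2}$ favourable intervals for all large $n$.

On $E$, each favourable interval corresponds to the time interval between the first hitting times of $p$ and $q$ by $\langle Z^c\rangle$. Put $V=Z-Z^c$. Since $[Z]=\langle Z^c\rangle+\sum(\Delta V)^2$, this time interval is an $n$-run unless the variation of $V$ on it exceeds $\min(K/4,\sqrt{\eta/2})\,2^{-n}$. The times $\theta_n$ increase to a limit $\theta\in(0,t_0]$, and by Lemma~\ref{lem:left} the process $V$ has finite variation on a left neighbourhood of $\theta$. So there are only $O(2^n)$ exceptions, with a random constant.
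\end{proof}

\begin{proposition}\label{prop:planar}
Let $Z$ be a real semimartingale which satisfies \textup{(J)} and has $Z^c\ne0$. Then the equation with coefficient \eqref{eq:planar} is not strongly complete.
\end{proposition}
\begin{proof}
Suppose that there is a flow. Choose $a$ and $t_0$ so that the event $E$ of Lemma~\ref{lem:runs} has probability $3\varepsilon>0$. Since $Z$ is a semimartingale, there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:good}
 \P\Big(\sup_{t\le t_0}\Big|\int_0^tH\dd Z\Big|>\Lambda-1\Big)\le\varepsilon
 \qquad\text{for every predictable $H$ with }|H|\le4 .
\end{equation}
Take $K,\eta,\delta,n_0$ from Lemma~\ref{lem:overtake}. By Lemma~\ref{lem:runs}, there are an integer $R\ge n_0$ and an event $E'\subset E$ with $\P(E')\ge2\varepsilon$ on which $[\theta_n,\theta_{n+1}]$ contains at least $2^n/\delta$ non-overlapping $n$-runs for every $n\ge R$.

Let $M_t=\max_{u\in[0,R]}\phi^1_t(u)$, which is adapted and c\`adl\`ag. Put $T_0=0$ and $u_0=G^0=R$. Recursively, let
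\[
 T_{i+1}=\inf\big\{t>T_i:M_t-\phi^1_t(u_i)\ge\delta2^{-\lfloor G^i\rfloor}\big\}.
\]
If this stopping time is finite, let $u_{i+1}$ be the smallest maximiser of $\phi^1_{T_{i+1}}$ on $[0,R]$, and put
\[
 G^{i+1}=G^i+M_{T_{i+1}}-\phi^1_{T_{i+1}}(u_i).
\]
By right-continuity, $T_{i+1}>T_i$ and $G^{i+1}\ge G^i+\delta2^{-\lfloor G^i\rfloor}$.

For $t\in[T_i,T_{i+1})$ set $P_t=\phi^1_t(u_i)$ and $G_t=G^i$. Set $H_t=\sigma^1(\phi_{t-}(u_i))$ on $(T_i,T_{i+1}]$ and $H_t=0$ elsewhere. Then $H$ is predictable and $|H|\le4$. By (F2),
\begin{equation}\label{eq:track}
 P_t=G_t+\int_0^tH\dd Z\qquad\text{for }t<\lim_iT_i .
\end{equation}
If $\lim_iT_i$ were finite, then $(G^i)$ would be bounded by \eqref{eq:track}. Its increments would then be bounded below, which is impossible. So $T_i\to\infty$, and $G_{t_0}$ is almost surely finite.

By \eqref{eq:good} and \eqref{eq:track}, with probability at least $\varepsilon$ the event $E'$ occurs and $|P-G|\le\Lambda-1$ on $[0,t_0]$. We work on this event. Let $n\ge R$, and suppose that $n\le G<n+1$ throughout $[\theta_n,\theta_{n+1}]$. Then $|P-n|\le\Lambda$ on this interval. Every $n$-run $[s,t]$ inside it must have some $T_i\in(s,t]$. Otherwise $M-P<\delta2^{-n}$ on $[s,t]$ while $P$ follows a single solution, contrary to Lemma~\ref{lem:overtake}. Thus each run increases $G$ by at least $\delta2^{-n}$, and $G$ increases by at least $1$ in total. This contradicts our supposition.

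Hence $G_{\theta_n}\ge n$ implies $G_{\theta_{n+1}}\ge n+1$. As $G_{\theta_R}\ge R$, we get $G_{t_0}=\infty$ with positive probability, a contradiction.
\end{proof}

\subsection{Exact criteria and examples}

\begin{theorem}\label{thm:classification}
Let $Z$ be an $\R^m$-valued semimartingale and let $d\ge1$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] Equation \eqref{eq:sde} on $\R^d$ is strongly complete for all locally Lipschitz $b$ and $\sigma$ of linear growth.
\item[\textup{(b)}] It is strongly complete whenever $b=0$ and $\sigma$ is bounded and smooth.
\item[\textup{(c)}] $Z$ satisfies \textup{(J)} if $d=1$, and \textup{(V)} if $d\ge2$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:semi} shows that (c) implies (a), and (a) clearly implies (b). Assume (b). Then (J) holds by Proposition~\ref{prop:notJ}. If $d\ge2$, Proposition~\ref{prop:planar} applied to each coordinate of $Z$ gives $Z^c=0$. So (V) holds by Lemma~\ref{lem:left}.
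\end{proof}

\begin{theorem}\label{thm:exact}
Let $Z$ be a L\'evy process, and assume that $d=1$ or that $v_2\lesssim v_1$. Let $A,L$ satisfy Assumption~\ref{as:AL}. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] For every $C\ge1$ and every $\sigma$ of class $(A,CL)$, the equation $\mathrm dX=\sigma(X_-)\dd Z$ on $\R^d$ is strongly complete.
\item[\textup{(b)}] For every $C\ge1$, $\displaystyle\int_1^\infty\frac{\mathrm dr}{A(r)\,v_1(CL(r))}=\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
In both cases $v_d\asymp v_1$, so (b) implies (a) by Theorem~\ref{thm:levy}. If the integral is finite for some $C$, apply Proposition~\ref{prop:levy-sharp} to the pair $(A,CL)$.
\end{proof}

\begin{example}
Suppose that $Q=0$ and $\nu(|z|>r)\asymp r^{-\alpha}$ as $r\downarrow0$, where $0<\alpha<2$. This covers isotropic, cylindrical and one-sided stable processes, as well as their tempered versions. Integrating the tail of $\nu$ gives
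\[
 v_1(\lambda)\asymp v_2(\lambda)\asymp
 \begin{cases}1,&\alpha<1,\\ 1+\log\lambda,&\alpha=1,\\ \lambda^{\alpha-1},&\alpha>1.\end{cases}
\]
For $\alpha<1$, linear growth alone gives a flow. For $\alpha=1$ and $\alpha>1$, the exact conditions in every dimension are respectively
\[
 \int_1^\infty\frac{\mathrm dr}{A(r)(1+\log L(r))}=\infty
 \qquad\text{and}\qquad
 \int_1^\infty\frac{\mathrm dr}{A(r)L(r)^{\alpha-1}}=\infty .
\]
For $\alpha>1$, bounded coefficients may thus have Lipschitz constants of order $r^{1/(\alpha-1)}$. Coefficients of linear growth may have Lipschitz constants of order $(\log r)^{1/(\alpha-1)}$. Neither exponent can be increased.
\end{example}

\begin{example}
Let $Z$ be a real $\alpha$-stable process with $1<\alpha<2$, let $\beta\ge1$, and consider
\[
 \mathrm dX_t=\sin\big(|X_{t-}|^\beta\big)\dd Z_t .
\]
The coefficient is of class $(1,\beta(1+r)^{\beta-1})$. By Theorem~\ref{thm:levy}, the equation is strongly complete if $(\alpha-1)(\beta-1)\le1$, that is, if $\beta\le\alpha/(\alpha-1)$.

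If $\beta>\alpha/(\alpha-1)$, the zeros $x_j=(2\pi j)^{1/\beta}$ satisfy \eqref{eq:cells} for large $k$, with $a_k=1$ and $\lambda_k=c\,2^{k(\beta-1)}$. The series in Corollary~\ref{cor:ratchet} converges. Hence almost surely, for every $t>0$, the image of some bounded interval has become unbounded by time $t$. For instance, with $\frac32$-stable noise the coefficient $\sin(|x|^3)$ generates a global flow and $\sin(x^4)$ does not.
\end{example}

\end{document}
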